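\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem*{ques*}{Question}
\newtheorem*{rmk*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Gm}{\mathbb G_m}
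\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Br}{\mathrm{Br}^{\mathrm{der}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PPic}{\mathbf{Pic}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Msp}{\mathrm{Mot}^{\mathrm{sm.p}}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\MSl}{\mathrm{MS}^{\mathrm{lis}}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\UU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\title{Azumaya algebras in the Grothendieck group of motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the class of an Azumaya algebra over a qcqs scheme $X$ in the
Grothendieck group of the stable category of localizing motives generated by
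smooth projective $X$-schemes and Azumaya algebras. We construct a determinant
on this group. It recovers classes in $H^2_\et(X,\Gm)$ rationally and at every
odd prime invertible on $X$. Over an algebraically closed field of
characteristic zero, the derived Brauer classes that become trivial are exactly
the even shifts. Over $\Q$, a nonsplit quaternion algebra can become trivial as
well. The even shifts have trivial motive over every $X$, which corrects a
theorem of Ramzi.
\end{abstract}

\section*{Introduction}
Let $X$ be a qcqs scheme. A class $\alpha$ in To\"en's derived Brauer group
$\Br(X)$ is an invertible $X$-linear category \cite{Toen}, so it has an
invertible localizing motive $\UU^X(\alpha)\in\Mot_X$. We can forget more and
keep only the class of this motive in a Grothendieck group. Let
$\Msp_X\subset\Mot_X$ be the thick subcategory generated by the motives
$\UU^X(Y)\otimes\UU^X(\alpha)$, with $Y$ smooth and projective over $X$ and
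$\alpha\in\Br(X)$. There are homomorphisms
\[
\Br(X)\longrightarrow\Pic(\Msp_X)\longrightarrow K_0(\Msp_X)^\times .
\]

\begin{ques*}
Which Brauer classes are lost under the first map, and which under the
composite?
\end{ques*}

For the first map, Ramzi extended work of Tabuada and of Tabuada--Van den Bergh
as follows.

\begin{thm*}[{\cite[Corollary 2.17]{Ramzi}}]
For every qcqs scheme $X$, the map $H^2_\et(X,\Gm)\to\Pic(\Mot_X)$ is injective.
\end{thm*}

The main theorem of that paper, \cite[Theorem 2.21]{Ramzi}, asserts injectivity
on all of $\Br(X)$. This needs a correction. Its proof imports from
\cite[Appendix B]{TvdB} the statement that a derived Azumaya algebra of nowhere
vanishing rank is torsion, and Example~\ref{ex:curve} is a counterexample to
both statements. Write $s\colon H^1_\et(X,\Z)\to\Br(X)$ for the map that sends a
cocycle $(n_{ij})$ to the category glued along the functors $\Sigma^{2n_{ij}}$.
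We call the classes in its image \emph{even shifts}.

\begin{mainthm}\label{A}
For every qcqs scheme $X$, the following sequence is exact:
\[
0\longrightarrow H^1_\et(X,\Z)\xrightarrow{\ s\ }\Br(X)
\longrightarrow\Pic(\Mot_X).
\]
\end{mainthm}

Our main concern is the composite. Its target is a motivic form of secondary
$K$-theory, and the problem is raised in
\cite[Introduction and Question 2.24]{Ramzi}. For To\"en's secondary
Grothendieck ring, Tabuada \cite{Tab} proved injectivity on regular integral
schemes. He also detected classes of infinite order on certain normal schemes
with one singular point. His arguments cancel direct summands. This suffices
for $K_0(\Msp_X)$ when $X$ is regular and noetherian: negative $K$-groups
vanish, so all relations come from direct sums by a theorem of Bondarko
\cite{Bon}. On a singular scheme, cofiber sequences impose further relations.

Tabuada identifies the absence of a determinant as the source of the
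difficulty. We construct one, with no assumption on the singularities.

\begin{mainthm}\label{B}
Let $X$ be a qcqs scheme. Let $\Lambda$ be $\Q$, or $\Z_{(\ell)}$ for an odd
prime $\ell$ invertible on $X$. There is an additive map
\[
\det\colon K_0(\Msp_X)\longrightarrow H^2_\et(X,\Gm)\otimes\Lambda
\]
such that $\det[\UU^X(\alpha)]=\alpha\otimes1$ for all
$\alpha\in H^2_\et(X,\Gm)$.
\end{mainthm}

Thus a class in $H^2_\et(X,\Gm)$ with $[\UU^X(\alpha)]=1$ is always torsion, and
in characteristic zero its order is a power of $2$. A finer argument handles the
prime $2$ over an algebraically closed field.

\begin{mainthm}\label{C}
Let $X$ be a qcqs scheme over an algebraically closed field of characteristic
zero. For $\alpha,\alpha'\in\Br(X)$, the following are equivalent:
\begin{enumerate}
\item $[\UU^X(\alpha)]=[\UU^X(\alpha')]$ in $K_0(\Msp_X)$;
\item $\UU^X(\alpha)\simeq\UU^X(\alpha')$;
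\item $\alpha-\alpha'$ is an even shift.
\end{enumerate}
\end{mainthm}

One would like this to hold for every qcqs scheme. It fails, even for classical
Azumaya algebras.

\begin{mainthm}\label{D}
Let $k$ be a field and $n$ a power of $2$ such that $-1$ is not an $n$-th power
in $k$. There is a reduced affine surface $X$ over $k$ with $H^1_\et(X,\Z)=0$,
and a $\Z/n$-torsor $\widetilde X\to X$, with the following properties. The
cyclic algebra $A=(\widetilde X/X,-1)$ is nonzero in $\Br(X)$, and
$\Sigma^2\UU^X(A)$ has a filtration with graded pieces
\[
\one,\qquad\Sigma\,\UU^X(\widetilde X),\qquad\Sigma^2\UU^X(\widetilde X).
\]
In particular $[\UU^X(A)]=1$.
\end{mainthm}

For $k=\Q$ or $\mathbb R$ we may take $n=2$, so that $A$ is a quaternion
algebra. Hence $\ell=2$ cannot be allowed in Theorem~\ref{B}. The relation
$[\UU^X(A)]=1$ holds in any stable subcategory of $\Mot_X$ containing the finite
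\'etale covers of $X$. So the regularity hypothesis in
\cite[Remark 2.25]{Ramzi} cannot be dropped either.

\begin{rmk*}
We do not determine the kernel of the composite for every $X$. Theorem~\ref{B}
says nothing about $p$-torsion when $p$ is not invertible on $X$. Our positive
results also use that $\Msp_X$ is generated by geometric objects. We do not
prove them for motives of arbitrary smooth and proper categories.
\end{rmk*}

The determinant comes from the Adams grading of rational $K$-theory. This
grading defines a derivation, and the trace of the obstruction to lifting the
derivation to a motive is additive in cofiber sequences. That gives the case
$\Lambda=\Q$. The remaining problem is to control denominators. At odd primes we
use \'etale realization and the involution given by duality. At the prime $2$
there is a denominator, coming from a generator of $K_3(\Z)$. We show that it
does not occur for local systems on oriented surfaces, which proves
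Theorem~\ref{C}. The quaternion algebra of Theorem~\ref{D} is built from the
real projective plane.

\subsection*{Related work}
Ramzi's twisted determinant \cite{Ramzi} recovers a Brauer class from an
\'etale-locally trivial motive. Ours is defined on motives that need not be
locally cellular. His companion paper \cite{RamziK1} studies Azumaya algebras
through $K(1)$-local $K$-theory, with secondary $K$-theory as a motivation.

Our construction has a topological precedent in the rational determinant on
$K(\ku)$ of Ausoni--Rognes \cite{AR}. Its failure to be integral at $2$ is due
to Ausoni--Dundas--Rognes \cite{ADR}; see also Kragh \cite{Kragh}. We use the
d\'evissage of Blumberg--Mandell \cite{BM} in families, and we borrow from
To\"en--Vezzosi \cite{TV} the description of characteristic classes as traces of
monodromy. We can treat arbitrary singularities because of the theory of motivic
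spectra of Annala--Iwasa and Annala--Hoyois--Iwasa \cite{AI,AHI1,AHI2}.

\subsection*{Conventions}
Categories are $\infty$-categories, and schemes are classical and qcqs. We write
$\hom$ for mapping spectra and $\Gamma=\hom(\one,-)$. Connective $K$-theory is
denoted by $K$ and nonconnective $K$-theory by $\mathbf K$. A morphism is called
projective if it is so Zariski-locally on the base. For a commutative ring
spectrum $R$, the identity component of $GL_1R$ is $SL_1R$.

\section{Preliminaries}
We collect the results that we quote, and we realize $\Msp_X$ in motivic
spectra.

\subsection{Motives and Brauer classes}
The universal finitary localizing invariant $\UU^X$ of $X$-linear categories is
symmetric monoidal, and $\Gamma(\UU^X(C))\simeq\mathbf K(C)$ \cite[\S5]{HSS}.
The functor $V\mapsto\UU^X(V)$ on smooth $X$-schemes satisfies Nisnevich
descent, smooth blow-up excision and the projective bundle formula. The category
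$\Msp_X$ is closed under tensor products, and it is rigid: all its objects are
dualizable in it.

By \cite{Toen}, invertible linear categories form the \'etale sheaf
$B_\et\PPic$, where $\PPic$ is the sheaf of invertible perfect complexes. The
degree $\PPic\to\Z$ gives an exact sequence
\[
0\longrightarrow H^2_\et(X,\Gm)\longrightarrow\Br(X)
\xrightarrow{\ r\ }H^1_\et(X,\Z).
\]
The map $s$ is induced by the symmetric monoidal functor $\Z\to\PPic$,
$n\mapsto\Sigma^{2n}\cO$, so $rs=2$. The group $H^1_\et(X,\Z)$ is torsion-free,
because $H^0(X,\Z)\to H^0(X,\Z/n)$ is onto. Hence $s$ is injective.

A henselian local ring has $H^1_\et(-,\Z)=0$, and its group $H^2_\et(-,\Gm)$
consists of classical Azumaya algebras. So Nisnevich-locally on $X$, every
$\Z$-torsor is trivial and every derived Brauer class is classical.

\begin{lm}\label{lm:cont}
The functors $\Br(-)$ and $K_0(\Msp_-)$ send cofiltered limits of schemes with
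affine transition maps to colimits.
\end{lm}
\begin{proof}
For $\Br$ this is continuity of \'etale cohomology. The generators of $\Msp_X$
therefore descend to a finite stage. Mapping spectra between them have the form
$\mathbf K(Y\times_XY',\alpha'-\alpha)$, and these are continuous. So $\Msp_X$
is the colimit of the categories at finite stages.
\end{proof}

\subsection{Motivic spectra}
Consider Nisnevich sheaves of spectra on smooth $X$-schemes that satisfy smooth
blow-up excision. Inverting $\PP^1$ gives the category $\MS_X$ of \cite{AHI2};
no $\mathbb A^1$-invariance is imposed. Its unit is compact. Hence the full
subcategory $\MSl_X$ generated under colimits by the dualizable objects is their
Ind-completion. Let $\KGL\in\MS_X$ be the commutative algebra representing
$\mathbf K$, and let $\beta$ be its Bott element. We use four facts.
\begin{enumerate}
\item[(M1)] $\Mod_\KGL(\MS_X)$ is the category of Bott-periodic
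$\mathbf K$-modules in the sheaves above. Moreover
$\KGL\simeq\Sigma^\infty_+B\Gm[\beta^{-1}]$ and
$\Sigma^\infty_+B\Gm\simeq\Sigma^\infty_+\PP^\infty$. In particular $\KGL$ lies
in $\MSl_X$ and is stable under base change. See \cite[\S3]{Hoy} and
\cite{AI,AHI1}.
\item[(M2)] If $Y$ is smooth over $X$ and closed in some $\PP^n_X$, then
$\Sigma^\infty_+Y$ is dualizable \cite{AHI2}.
\item[(M3)] There is an idempotent algebra $H\Q$, stable under base change, such
that the powers of $\beta$ give an equivalence
$\bigoplus_{n\in\Z}\Sigma^n_{\PP^1}H\Q\simeq\KGL_\Q$. The $n$-th summand
represents the Adams eigenspace $\mathbf K^{(n)}_\Q$ \cite{AHI2}.
\item[(M4)] For a commutative ring $A$, the group $K_i(A)^{(1)}_\Q$ is
$\Pic(A)_\Q$ for $i=0$, is $A^\times\otimes\Q$ for $i=1$, and vanishes for
$i\geq2$ \cite[II.4, IV.5]{Wei}. Every element of $\mathbf K_{-1}(A)$ vanishes
Nisnevich-locally \cite{Dri}.
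\end{enumerate}

\begin{prop}\label{prop:Phi}
The formula $\Phi(M)(V)=\Gamma(M\otimes\UU^X(V))$ defines an exact symmetric
monoidal functor $\Phi\colon\Msp_X\to\Mod_\KGL(\MS_X)$, compatible with base
change.
\end{prop}
\begin{proof}
By (M1), the formula defines an exact lax symmetric monoidal functor on all of
$\Mot_X$. It preserves the unit and commutes with \'etale restriction. Call $M$
\emph{good} if $\Phi(M)\otimes\Phi(N)\to\Phi(M\otimes N)$ is an equivalence for
every $N$. Good motives form a thick subcategory closed under tensor products. A
motive that is good on a Nisnevich cover is good.

For smooth $Y$ we have
$\Phi(\UU^X(Y)\otimes N)\simeq
\underline{\mathrm{Hom}}(\Sigma^\infty_+Y,\Phi(N))$.
So $\UU^X(Y)$ is good for $Y$ smooth projective, by (M2). A derived Brauer class
is Nisnevich-locally classical. Its motive is then a summand of the motive of a
Severi--Brauer scheme \cite{Ber}, so it is good too.

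Finally, the base change map $f^*\Phi\to\Phi f^*$ is a monoidal transformation
between symmetric monoidal functors on a rigid category. It is therefore an
equivalence.
\end{proof}

\subsection{$K$-theory of ring spectra}
We also need the following.
\begin{enumerate}
\item[(K1)] Let $R$ be a connective commutative ring spectrum with $\pi_1R=0$.
The fiber of $K(R)\to K(\pi_0R)$ has no homotopy below degree $3$, and
$\pi_2R=\pi_3BSL_1R$ maps isomorphically to its $\pi_3$. See
\cite[Proposition 1.2]{Wal} and \cite{ADR}.
\item[(K2)] A stable category with a bounded $t$-structure has the same
connective $K$-theory as its heart \cite{Bar}, and its $\mathbf K_{-1}$ vanishes
\cite{AGH}.
\item[(K3)] We have $K_2(\Z)=\Z/2$ and $K_2(\Qbar)=0$. The kernel of
$K_3(\Z)\cong\Z/48\to K_3(\Qbar)$ is generated by $\{-1,-1,-1\}$, the image of
$\eta^3\in\pi_3\Sph$. See \cite[Chapters III and VI]{Wei}.
\end{enumerate}

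\section{Even shifts}
\begin{proof}[Proof of Theorem~\ref{A}]
Let $\alpha=s(\tau)$. For $U$ \'etale over $X$, let
$I(U)\subset\Omega^\infty K(U,\alpha)$ be the space of those maps
$\one\to\UU^X(\alpha)\otimes\UU^X(U)$ whose $\UU^X(U)$-linear extension is an
equivalence. This is a Nisnevich sheaf, by descent for $\UU^X$.

Since $\tau$ is Nisnevich-locally trivial, $I$ is a torsor under the sheaf
$GL_1K$. It is induced from $\tau$ along the map of groups
$\Z\to\PPic(X)\to GL_1K(X)$. The delooping of this map is a pointed map
$S^1\to BGL_1K(X)$, classified by $[\Sigma^2\cO]=1\in K_0(X)^\times$. It is
therefore null. So $I$ has a global section, and $\UU^X(\alpha)\simeq\one$.

The converse now follows from \cite[Corollaries 2.9 and 2.17]{Ramzi}. Here is a
direct argument. An equivalence $\one\to\UU^X(\alpha)$ is the class of an
$\alpha$-twisted perfect complex $P$. It generates $K_0$ at each geometric
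point, so $P$ has rank $\pm1$ in each local trivialization. A shift by $n$
multiplies ranks by $(-1)^n$. Thus the rank of $P$ trivializes $r(\alpha)$
modulo $2$, and $r(\alpha)=2\tau$ for some $\tau$.

By the first part we may replace $\alpha$ by
$\alpha-s(\tau)\in H^2_\et(X,\Gm)$, and choose $P$ again. After shifting $P$
where its rank is $-1$, it has rank $1$. Its determinant is then an
$\alpha$-twisted line bundle, so $\alpha=0$.
\end{proof}

\begin{ex}\label{ex:curve}
Let $k$ be a field and $X=\Spec k[x,y]/(fg)$, where $f=y$ and $g=y-x^2+x$. This
is a line and a parabola meeting in two points. Let $U_0$ and $U_1$ be the
complements of these points. They are connected, and
$U_0\cap U_1=D(f)\sqcup D(g)$. So the cocycle with value $0$ on $D(f)$ and $1$
on $D(g)$ is a nonzero class $\tau\in H^1_\et(X,\Z)$.

On $U_0$, take the complex
\[
\cO\xrightarrow{\ f\ }\cO\xrightarrow{\ g\ }\cO
\]
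in homological degrees $2,1,0$. It is equivalent to $\cO$ on $D(f)$ and to
$\Sigma^2\cO$ on $D(g)$. Together with $\cO_{U_1}$, it forms an
$s(\tau)$-twisted perfect complex of rank $1$. The endomorphism algebra of this
complex is a derived Azumaya algebra of rank $1$. It has trivial motive and
infinite order in $\Br(X)$.
\end{ex}

\section{Determinants}
In this section we prove Theorem~\ref{B}.

\subsection{The rational determinant}
Work first in $\MSl_\Z$. Put $E=\KGL_\Q$ and $\Theta=\Sigma_{\PP^1}H\Q$, and let
$p\colon E\to\Theta$ be the projection onto weight one. The symmetry of
$\Theta\otimes\Theta$ is the identity. Indeed, this holds after tensoring with
$E$, and $H\Q$ is a retract of $E$. By (M3), $E$ is therefore obtained from the
free commutative $H\Q$-algebra on $\Theta$ by inverting the generator. So the
inclusion $\Theta\to E$ extends to a derivation $\partial\colon E\to E$. It is
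multiplication by $n$ in weight $n$, and hence $p\partial\simeq p$.

\begin{cons}\label{cons:c}
Let $\cD$ be a presentably symmetric monoidal stable category under $\MSl_\Z$.
We keep the names $\KGL$, $E$, $\Theta$ for their images in $\cD$.

The derivation $\partial$ is a loop in the space of algebra maps
$E\to E\oplus\Sigma E$ to the trivial square-zero extension. It defines a
monoidal automorphism $g$ of the base change functor
$\Mod_\KGL(\cD)\to\Mod_{E\oplus\Sigma E}(\cD)$. By additivity of traces
\cite{HSS,RamziTr}, the assignment $M\mapsto\operatorname{tr}(g_M)$ on
dualizable modules extends to a map of spectra out of $K$-theory. We set
\[
c\colon K(\Mod_\KGL(\cD)^{\mathrm{dbl}})\longrightarrow
\Gamma(E\oplus\Sigma E)\longrightarrow\Sigma\Gamma(E)
\xrightarrow{\ p\ }\Sigma\Gamma(\Theta).
\]
This map is natural in $\cD$.
\end{cons}

Inversion on $B\Gm$ induces an automorphism $\psi$ of the commutative algebra
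$\KGL$, by (M1). It satisfies $\psi(\beta)=-\beta$.

\begin{lm}\label{lm:c}
\begin{enumerate}
\item The point $c(\one)$ is canonically zero. For $i\geq2$, the restriction of
$c$ to $BSL_1\Gamma(\KGL)$ induces on $\pi_i$ the projection
$\pi_{i-1}\Gamma(\KGL)\to\pi_{i-1}\Gamma(\Theta)$.
\item We have $c\psi\simeq-c$, naturally in $\cD$.
\end{enumerate}
\end{lm}
\begin{proof}
For an invertible module $L$ we have $\operatorname{tr}(g_L)=\dim(L)\,g_L$, and
$g_\one$ is the identity. The factor $\dim(L)$ comes from $\Gamma(E)$. So on
homotopy groups based at $\one$, it does not contribute to the $\Sigma E$
component. The map $L\mapsto g_L$ is obtained by applying $\PPic$ to the loop
$\partial$. Its $\Sigma E$ component on $\pi_i$, for $i\geq2$, is therefore
$\partial$; we orient the loop so that no sign appears. Since
$p\partial\simeq p$, this proves (1).

The construction of $(E,\partial,p)$ is functorial in $\Theta$, and $\psi$ is
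the automorphism of $E$ induced by $-1\colon\Theta\to\Theta$. This proves (2).
\end{proof}

For the rest of this section, $S$ runs through the w-contractible affine
pro-\'etale $X$-schemes of \cite{BS}. Every \'etale cover of such an $S$ splits,
and $\pi_0S$ is extremally disconnected. They form a basis of the pro-\'etale
site, and
\[
\lim_S\,(\cO(S)^\times\otimes\Lambda)\simeq R\Gamma_\et(X,\Gm)\otimes\Lambda .
\]

\begin{lm}\label{lm:criterion}
Suppose given, naturally in $S$, a $\Lambda$-module $G(S)$ and a map of spectra
$K(\Msp_S)\to\Sigma^2G(S)$. Let $\phi\colon\cO(S)^\times\to G(S)$ be the effect
on $\pi_2$ of its restriction to $B^2\cO(S)^\times$. If $\phi\otimes\Lambda$ is
an isomorphism, then Theorem~\ref{B} holds for $X$ and $\Lambda$.
\end{lm}
\begin{proof}
Take the limit over $S$, and identify $G$ with $\Gm\otimes\Lambda$ by $\phi$.
This gives an additive map
$d\colon K_0(\Msp_X)\to H^2_\et(X,\Gm)\otimes\Lambda$. A natural pointed map
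between spaces of type $K(-,2)$ is determined by its effect on $\pi_2$. Hence
$d[\UU^X(\alpha)]-d[\one]=\alpha\otimes1$. Put $\det=d-\chi\cdot d[\one]$, where
$\chi(M)\in H^0(X,\Z)$ is the rank of $\dim(M)\in K_0(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for $\Lambda=\Q$]
By (M4), the spectrum $W(S)=\tau_{\geq0}\Sigma\Gamma(S,\Theta)$ is
$\Sigma^2(\cO(S)^\times\otimes\Q)$. By Lemma~\ref{lm:c}(1), the map
$c\Phi\colon K(\Msp_S)\to W(S)$ satisfies the hypothesis of
Lemma~\ref{lm:criterion}.
\end{proof}

\subsection{Odd primes}
Let $\ell$ be an odd prime invertible on $X$. Let $A_S=C(\pi_0S,\Z_\ell)$ be the
ring of continuous functions. Let $\Sph_S$ be the $\ell$-completion of the
sections of the constant sheaf $\Sph$ on $\pi_0S$. It is a commutative ring
spectrum with $\pi_*\Sph_S=A_S\otimes\pi_*\Sph$.

\begin{lm}\label{lm:etale}
There is a colimit-preserving symmetric monoidal functor
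$\rho_S\colon\MSl_S\to\Mod_{\Sph_S}$, natural in $S$, with the following
properties.
\begin{enumerate}
\item The ring $R_S=\rho_S(\KGL)$ has $\pi_*R_S\cong A_S[u^{\pm1}]$, with
$|u|=2$.
\item The map $B\cO(S)^\times\to SL_1R_S\to K(\pi_2R_S,2)$ induces on
$\pi_2(-;\Z/\ell)$ an isomorphism $\mu_\ell(S)\to\pi_2R_S/\ell$.
\end{enumerate}
\end{lm}
\begin{proof}
The rigidity theorem \cite{Bac,BH} identifies $\ell$-complete, \'etale
hypercomplete, $\mathbb A^1$-invariant motivic spectra over $S$ with
$\ell$-complete hypersheaves of spectra on $S_\et$. So there is a symmetric
monoidal functor from $\MS_S$ to the latter.

Now restrict to the closed points of $S$. They have separably closed residue
fields and form a space homeomorphic to $\pi_0S$, so we land in $\ell$-complete
$\Sph_S$-modules. A dualizable complete module over a connective
$\ell$-complete ring is perfect. We define $\rho_S$ by Ind-extension from the
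dualizable objects.

Since $S$ is w-contractible, restricting to the closed points does not change
global sections. This gives base change maps for $\rho_S$, and they are
equivalences by the last paragraph of the proof of Proposition~\ref{prop:Phi}.

The mod $\ell$ cohomology of $\rho_S(\Sigma^\infty_+\PP^n)$ is
$H^*_\et(\PP^n_S,\Z/\ell)$. By Nakayama's lemma,
$\rho_S(\Sigma^\infty_+B\Gm)$ is thus built from one cell in each nonnegative
even degree. In particular it is $\ell$-complete. Choose an isomorphism
$\Q_\ell/\Z_\ell\cong\mu_{\ell^\infty}$ over $S$. It gives a map of commutative
algebras
\[
\Sph_S[B(\Q_\ell/\Z_\ell)]\longrightarrow\rho_S(\Sigma^\infty_+B\Gm).
\]
This is an $\ell$-adic equivalence, because the first Chern class restricts to
the polynomial generator of $H^*(B(\Q_\ell/\Z_\ell),\Z/\ell)$. The map
$B(\Q_\ell/\Z_\ell)\to\mathbb{CP}^\infty$ is also an $\ell$-adic equivalence. So
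the target above is $\Sph_S[\mathbb{CP}^\infty]$.

The motivic and the topological Bott elements both generate the bottom reduced
cell. By (M1) and Snaith's theorem \cite{Sna}, we get
$R_S\simeq\Sph_S\otimes\KU$. This proves (1). Under this equivalence,
$B\mu_{\ell^\infty}\to SL_1R_S$ is induced by the standard map
$\mathbb{CP}^\infty\to SL_1\KU$. So the map in (2) sends a generator to a
generator on every clopen subset of $S$, which proves (2).
\end{proof}

The algebra $\rho_S(H\Q)$ is idempotent over $A_S\otimes\Q$. The faithful
$(A_S\otimes\Q)$-module $R_S\otimes\Q$ is a module over it, so
$\rho_S(H\Q)=A_S\otimes\Q$. Hence
$\rho_S(\Theta)=\Sigma^2(\pi_2R_S\otimes\Q)$. Construction~\ref{cons:c} now
gives
\[
c\colon K(R_S)\longrightarrow\Sigma^3(\pi_2R_S\otimes\Q).
\]

\begin{prop}\label{prop:odd}
This map lifts, naturally in $S$, to a map $K(R_S)\to\Sigma^3\pi_2R_S$ that
induces the identity on $\pi_3BSL_1R_S=\pi_2R_S$.
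\end{prop}
\begin{proof}
Write $A=A_S$, $R=R_S$ and $R^+=\tau_{\geq0}R$.

We first check that finitely generated ideals of $A$ are projective. In an
extremally disconnected compact space, the closure of an open set is open and is
its Stone--\v Cech compactification. Given $f,g\in A$, the function $g/f$
therefore extends to the clopen closure of $\{|f|>|g|\}$. On the complement,
$f/g$ extends for the same reason. So $(f,g)$ is principal. The annihilator of
$f$ is generated by an idempotent, since the closure of $\{f\neq0\}$ is clopen.

Thus $A$ is coherent, and finitely presented $A$-modules are perfect. They are
also perfect over $R^+$, because $A=R^+/u$. It follows that the kernel of
$\Perf(R^+)\to\Perf(R)$ consists of the bounded modules with finitely presented
homotopy groups. By (K2), localization gives a fiber sequence
\[
K(A)\longrightarrow K(R^+)\longrightarrow K(R).
\]

For a spectrum $F$ with an automorphism $\psi$, let $F^-$ be the telescope of
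$1-\psi$. Our $\psi$ is the identity on $A$ and is $-1$ on $\pi_2R$. Hence
$K(A)^-=0$, and
\[
K(R)^-\simeq K(R^+)^-\simeq\operatorname{fib}\bigl(K(R^+)\to K(A)\bigr)^-.
\]
By (K1), this spectrum has no homotopy below degree $3$. Its $\pi_3$ is
$\pi_2R[\frac12]=\pi_2R$.

By Lemma~\ref{lm:c}(2), the map $c$ factors naturally through $K(R)^-$, and so
through $\tau_{\leq3}K(R)^-=\Sigma^3\pi_2R$. By Lemma~\ref{lm:c}(1), the
resulting map $\pi_2R\to\pi_2R\otimes\Q$ is the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for $\Lambda=\Z_{(\ell)}$]
Since $\Br(S)=0$, the functor $\Phi$ sends $\Msp_S$ to modules in $\MSl_S$. So
we can compose it with $\rho_S$. Naturality of $c$ and
Proposition~\ref{prop:odd} give a map
\[
K(\Msp_S)\longrightarrow
W(S)\times_{\Sigma^3(\pi_2R_S\otimes\Q)}\Sigma^3\pi_2R_S .
\]
The target is $\Sigma^2G(S)$ for an extension
\[
0\longrightarrow\pi_2R_S\otimes\Q/\Z\longrightarrow G(S)
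\longrightarrow\cO(S)^\times\otimes\Q\longrightarrow0 .
\]
The group $\cO(S)^\times$ is $\ell$-divisible. So
$\cO(S)^\times\otimes\Z_{(\ell)}$ is an extension of $\cO(S)^\times\otimes\Q$ by
$\mu_{\ell^\infty}(S)$.

The map $\phi$ of Lemma~\ref{lm:criterion} is the identity on the rational
quotients. The two subgroups are divisible and $\ell$-primary. On their
$\ell$-torsion, $\phi$ is, up to sign, the isomorphism of
Lemma~\ref{lm:etale}(2). Hence $\phi\otimes\Z_{(\ell)}$ is an isomorphism, and
Lemma~\ref{lm:criterion} applies.
\end{proof}

\section{The prime 2}
We now prove Theorems~\ref{C} and~\ref{D}.

\subsection{Local systems on surfaces}
Betti realization $\MSl_\Z\to\Sp$ sends $\KGL$ to $\KU$ and $\Theta$ to
$\Sigma^2H\Q$. For a space $T$ and a ring spectrum $R$, put
$\Perf(T,R)=\Fun(T,\Perf(R))$. Construction~\ref{cons:c} gives a map
\[
c\colon K(\Perf(T,\KU))\longrightarrow(\Sigma^3H\Q)^T .
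\]
By naturality in $T$, it is the composite of
$K(\Perf(T,\KU))\to K(\KU)^T$ with the map $c\colon K(\KU)\to\Sigma^3H\Q$ for a
point. The latter does not take integer values on $K_3(\KU)$ \cite{ADR}. The
next proposition is our substitute for Proposition~\ref{prop:odd}.

\begin{prop}\label{prop:surface}
Let $F$ be a closed connected oriented surface. For every
$x\in K_1(\Perf(F,\KU))$, the class $c(x)\in H^2(F,\Q)$ is integral.
\end{prop}
\begin{proof}
Choose a stable map $S^2\to\Sigma^\infty_+F$ representing the fundamental class.
It defines maps
\[
\textstyle\int\colon K_i(\Perf(F,R))\longrightarrow\pi_i(K(R)^F)
\longrightarrow K_{i+2}(R),
\]
which are $K_*(R)$-linear and natural in the commutative ring spectrum $R$. We
must show that $c(\int x)\in\Z$.

\emph{Step 1: classes coming from $K_1(\Perf(F,\ku))$.}
The category $\Perf(F,\Qbar)$ has a bounded $t$-structure, whose heart consists
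of the finite-dimensional representations of $\pi_1F$. By (K2), d\'evissage and
Schur's lemma, its $K_1$ is generated by products $\{\lambda\}\cdot[V]$, with
$\lambda\in\Qbar^\times$ and $V$ simple. Since $\int[V]\in K_2(\Qbar)=0$, the
map $\int$ vanishes on $K_1(\Perf(F,\Qbar))$.

So for $x\in K_1(\Perf(F,\ku))$, the class $\int x\in K_3(\ku)$ dies in
$K_3(\Qbar)$. By (K3), its image in $K_3(\Z)$ comes from $\pi_3\Sph$. By (K1),
$\int x$ is then the sum of a class from $\pi_3\Sph$ and a class from
$\pi_3BSL_1\ku$. The map $c$ kills the first class, which is torsion. It is an
integer on the second by Lemma~\ref{lm:c}(1).

\emph{Step 2: the general case.}
The functor $\Perf(F,\ku)\to\Perf(F,\KU)$ is essentially surjective, as one sees
by taking connective covers. Since $F$ is a finite complex, it acts on mapping
spectra by inverting $\beta$. It is therefore a Verdier quotient. Its kernel
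$\mathcal N$ consists of the bounded objects, and we have an exact sequence
\[
K_1(\Perf(F,\ku))\longrightarrow K_1(\Perf(F,\KU))
\xrightarrow{\ \delta\ }K_0(\mathcal N).
\]
By the Postnikov filtration, $K_0(\mathcal N)$ is generated by local systems $V$
of finitely generated abelian groups.

Each such $V$ lifts to $\Perf(F,\ku)$. Indeed, let $V_0$ be its stalk, and let
$P$ be the tensor product of $\ku$ with a Moore spectrum for $V_0$. The fiber of
$\hom_\ku(P,P)\to\hom_\Z(V_0,V_0)$ is $\Sigma^2\hom_\ku(P,P)$, which has no
homotopy below degree $1$. So $B\mathrm{Aut}(P)\to B\mathrm{Aut}(V_0)$ is an
isomorphism on $\pi_1$. As $F$ has dimension $2$, the classifying map of $V$
lifts. We obtain $\widetilde V$ with $\widetilde V\otimes_\ku\Z\simeq V$.

The module $\Z=\ku/\beta$ has class zero in $K_0(\ku)$, so its class is the
boundary of some $b\in K_1(\KU)$. Then
$\delta(b\cdot[\widetilde V])=\pm[V]$. Hence every $x$ is the sum of a class
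treated in Step 1 and a class $b\cdot y$ with $y\in K_0(\Perf(F,\ku))$. Finally,
$\int(b\cdot y)=b\cdot\int y$ is torsion, because $K_2(\ku)=K_2(\Z)$ is finite.
So $c$ kills it.
\end{proof}

By Lemma~\ref{lm:c}(1), the restriction of $c$ to $BSL_1\KU$ is the Postnikov
truncation $t\colon BSL_1\KU\to K(\Z,3)$ followed by $K(\Z,3)\to K(\Q,3)$.

\begin{cor}\label{cor:lift}
Let $T$ be a space and $L\colon T\to BSL_1\KU$ a map. Let $\gamma$ be a path
from $L$ to $\one$ in $\Omega^\infty K(\Perf(T,\KU))$. Then the path $c(\gamma)$
lifts to a path from $tL$ to $0$ in $\Map(T,K(\Z,3))$.
\end{cor}
\begin{proof}
The pair $(tL,c(\gamma))$ is a point of the fiber $\Map(T,K(\Q/\Z,2))$. Its
class
\[
a\in H^2(T,\Q/\Z)=\mathrm{Hom}(H_2(T,\Z),\Q/\Z)
\]
is the obstruction to lifting. The group $H_2(T,\Z)$ is generated by maps from
closed connected oriented surfaces, so we may assume that $T$ is one. Then $L$
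is null, because $BSL_1\KU$ is $2$-connected. A nullhomotopy closes $\gamma$ up
to a class $x\in K_1(\Perf(T,\KU))$, and $a$ is the reduction of $\pm c(x)$.
This is zero by Proposition~\ref{prop:surface}.
\end{proof}

\subsection{Schemes over an algebraically closed field}
\begin{proof}[Proof of Theorem~\ref{C}]
Theorem~\ref{A} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. For
(1)$\Rightarrow$(3) we may assume that $\alpha'=0$.

Write $X$ as a limit of finite type $\Qbar$-schemes with affine transition maps.
By Lemma~\ref{lm:cont}, we may assume that $X$ is of finite type over $\Qbar$.
Base change to $\CC$ is then injective on $H^1_\et(-,\Z/2)$ and on
$H^2_\et(-,\Gm)$, by continuity and the Nullstellensatz. By Theorem~\ref{A}, we
are free to subtract even shifts from $\alpha$. So it suffices to prove two
statements, for $X$ of finite type over $\CC$ and $[\UU^X(\alpha)]=1$:
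\begin{enumerate}
\item[(a)] $r(\alpha)$ vanishes in $H^1_\et(X,\Z/2)$;
\item[(b)] if $\alpha\in H^2_\et(X,\Gm)$, then $\alpha=0$.
\end{enumerate}

For $U$ \'etale over $X$, let $T_U$ be the homotopy type of $U(\CC)$.\footnote{If
$U$ is not separated, everything here is defined by descent from its affine
opens.} Betti realization \cite{Ayo} is a colimit-preserving symmetric monoidal
functor from $\MS_U$ to sheaves of spectra on $U(\CC)$, compatible with
pullback. Composing it with $\Phi$ gives
\[
\rho\colon\Msp_U\longrightarrow\Perf(T_U,\KU).
\]
The values are local systems by Ehresmann's theorem and the \'etale-local
triviality of Brauer classes.

(a) The assignment $M\mapsto[\pi_0\rho(M)_\Q]-[\pi_1\rho(M)_\Q]$ is additive in
cofiber sequences. It takes values in the Grothendieck group of
finite-dimensional rational local systems on $T_X$. It sends $\UU^X(\alpha)$ to
the sign local system of $r(\alpha)\bmod2$, because $[\Sigma\cO]=-1$. By
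Jordan--H\"older, this local system is trivial.

(b) Let $\mathcal W$ be the \'etale sheafification of
$U\mapsto\Omega^\infty\Sigma\Gamma(U,\Theta)$. Using Betti realization, form the
\'etale sheaf of pointed spaces
\[
\mathcal Z(U)=\mathcal W(U)\times_{\Map(T_U,K(\Q,3))}\Map(T_U,K(\Z,3)).
\]
The sheaf $B^2_\et\Gm$ is simply connected, so $\rho\circ\UU$ lifts to a pointed
map $B^2_\et\Gm(U)\to\Map(T_U,BSL_1\KU)$. By naturality of $c$, the maps
$c\Phi\UU$ and $t\rho\,\UU$ define a pointed map
\[
\theta\colon B^2_\et\Gm\longrightarrow\mathcal Z .
\]

We claim that $\theta$ is an equivalence onto the base component. The fiber of
$\mathcal Z\to\mathcal W$ is $U\mapsto\Map(T_U,K(\Q/\Z,2))$. This is
$B^2_\et(\Q/\Z)$, by Artin's comparison theorem. By (M4), $\mathcal Z$ is
therefore $2$-truncated, its sheaf $\pi_1$ vanishes, and there is an exact
sequence of sheaves
\[
0\longrightarrow\Q/\Z\longrightarrow\pi_2\mathcal Z
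\longrightarrow\Gm\otimes\Q\longrightarrow0 .
\]
By Lemma~\ref{lm:c}(1), $\pi_2\theta$ lifts the canonical surjection
$\Gm\to\Gm\otimes\Q$. So it restricts to a map of constant sheaves
$\mu_\infty\to\Q/\Z$.

Suppose that this map kills $\mu_q$ for a prime $q$, on some component of $X$.
Evaluating at a point of that component, we find that $B^2\mu_q\to K(\Z,3)$ is
null. But its loop map is the standard map $B\mu_q\to\mathbb{CP}^\infty$, which
is not null. So $\mu_\infty\to\Q/\Z$ is injective, and hence bijective. This
proves the claim.

Now choose a path $\gamma$ from $\UU^X(\alpha)$ to $\one$ in
$\Omega^\infty K(\Msp_X)$. Then $c\Phi(\gamma)$ is a path to the base point of
$\mathcal W(X)$. Its image in $\Map(T_X,K(\Q,3))$ is $c(\rho\gamma)$, which
lifts to $\Map(T_X,K(\Z,3))$ by Corollary~\ref{cor:lift}. Together these give a
path from $\theta(\alpha)$ to the base point of $\mathcal Z(X)$. By the claim,
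$\alpha=0$.
\end{proof}

\subsection{A cyclic algebra with the class of the unit}
\begin{proof}[Proof of Theorem~\ref{D}]
Let $T$ be a finite simplicial complex triangulating the Moore space
$S^1\cup_ne^2$, with vertex set $I$. Put
\[
X=\Spec k[x_i:i\in I]\Big/\Bigl(\sum_ix_i-1,\
\prod_{i\in\sigma}x_i\ \text{ for }\sigma\notin T\Bigr).
\]
This is a reduced surface. It is the union of affine spaces $X_\sigma$, one for
each face $\sigma$ of $T$.

The opens $D(x_i)$ cover $X$, and $U_\sigma=\bigcap_{i\in\sigma}D(x_i)$ is
nonempty exactly when $\sigma$ is a face. So for every Zariski sheaf
$\mathcal F$ on $k$-schemes we get a map
\begin{equation}\label{eq:glue}
\mathcal F(k)^T=\lim_{\sigma\in T}\mathcal F(k)\longrightarrow
\lim_{\sigma\in T}\mathcal F(U_\sigma)=\mathcal F(X).
\end{equation}
It is compatible with restriction to subcomplexes of $T$.

Let $\widetilde X\to X$ be the $\Z/n$-torsor obtained in this way from the
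universal cover of $T$. Let $a\colon T\to B^2k^\times$ represent
\[
-1\in k^\times/(k^\times)^n=H^2(T,k^\times),
\]
and let $\alpha\in H^2_\et(X,\Gm)$ be its image under \eqref{eq:glue}. The class
$a$ is the product of $-1$ with the integral Bockstein of the universal cover.
So $\alpha$ is the class of the cyclic algebra $(\widetilde X/X,-1)$.

\emph{The class $\alpha$ is nonzero.} Take $\mathcal F=B^2_\et\Gm$. Compose
\eqref{eq:glue} with the restriction
$\mathcal F(X)\to\lim_\sigma\mathcal F(X_\sigma)$. The result is the limit of
the maps $\mathcal F(k)\to\mathcal F(X_\sigma)$. Each of these is an inclusion
of components, because an affine space has a rational point, trivial Picard
group and only constant units. So their limit is injective on $\pi_0$. Since
$a\neq0$, we get $\alpha\neq0$.

Similarly, a $\Z$-torsor on $X$ is trivial on each $X_\sigma$. Its sets of
sections form a $\Z$-torsor on $T$, which is trivial because $H^1(T,\Z)=0$.
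Compatible sections over the $X_\sigma$ glue, so $H^1_\et(X,\Z)=0$.

\emph{The motive of $\alpha$.} Consider the exact functor
\[
\Psi\colon\Fun(T,\Mot_k)\longrightarrow\Mot_X,\qquad
M\longmapsto\lim_{\sigma\in T}M(\sigma)\otimes\UU^X(U_\sigma).
\]
By Zariski descent, $\Psi(\one)=\one$, and $\Psi$ sends the regular
representation of $\pi_1T=\Z/n$ to $\UU^X(\widetilde X)$. Likewise
$\UU^X(\alpha)=\Psi(L)$, where $L$ is the local system
\[
T\xrightarrow{\ a\ }B^2k^\times\longrightarrow BSL_1K(k).
\]
The space $T$ has dimension $2$, and $BSL_1K(k)$ is simply connected. So maps
between them are classified by $H^2(T,K_1(k))=H^2(T,k^\times)$, and $L$ has
class $a$.

Let $V$ be the real plane, on which $\Z/n$ acts through rotation by $2\pi/n$.
Its Euler class generates $H^2(T,\Z)=\Z/n$. The local system
$\Sigma^{-2}S^V\colon T\to BSL_1\Sph$ is classified by
$w_2(V)\in H^2(T,\pi_1\Sph)$, the reduction of this generator. The map
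$\pi_1\Sph\to K_1(k)$ sends $\eta$ to $-1$. Hence
\[
\Sigma^2L\simeq S^V\otimes\one .
\]
Equivariantly, $S^V$ is obtained from $S^0$ by attaching one free $1$-cell and
one free $2$-cell. Applying $\Psi$ to this cell filtration gives the required
filtration of $\Sigma^2\UU^X(\alpha)$.
\end{proof}

Two problems remain open.

\begin{ques}
Is the kernel of $H^2_\et(X,\Gm)\to K_0(\Msp_X)^\times$ killed by $2$ for every
qcqs scheme $X$? In particular, does Theorem~\ref{B} hold at odd primes that are
not invertible on $X$?
\end{ques}

\begin{ques}
Do Theorems~\ref{B} and~\ref{C} hold for the category of all dualizable
$X$-linear motives? Our proofs use Proposition~\ref{prop:Phi}, which we do not
know in that generality.
\end{ques}

\end{document}
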